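\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Jac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\allowdisplaybreaks

\title[Factors of the rank and crank polynomials]{Factors of the rank and crank polynomials and a converse to Dyson's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyson's rank explains Ramanujan's congruences modulo $5$ and $7$, and the crank also explains the congruence modulo $11$, because the polynomials that count the partitions of $n$ by rank and by crank have certain cyclotomic factors. Here we determine all cyclotomic factors of these polynomials for all $n$ beyond one effectively computable bound. Their orders are $5$ and $7$ for the rank, and $5$, $7$, $10$, and $11$ for the crank. In particular, outside of the classical cases, there are only finitely many pairs $(M,n)$ for which either statistic modulo $M$ divides the partitions of $n$ into equal classes. Additionally we show that every other irreducible factor has degree greater than $\sqrt{n}/35$.
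\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as a sum of positive integers without regard to order, and $p(n)$ is the number of these. Thus $p(4)=5$, the partitions being $4$, $3+1$, $2+2$, $2+1+1$, and $1+1+1+1$. This is the first case of the first of Ramanujan's congruences,
\begin{align*}
p(5n+4)&\equiv 0\pmod{5},\\
p(7n+5)&\equiv 0\pmod{7},\\
p(11n+6)&\equiv 0\pmod{11}.
\end{align*}

Dyson \cite{Dyson} looked for a way to see these congruences in the partitions themselves. He subtracted the number of parts from the largest part and called the result the rank. The five partitions above have ranks $3$, $1$, $0$, $-1$, and $-3$, one in each class modulo $5$. Dyson conjectured that the ranks of the partitions of $5n+4$ are always equally distributed modulo $5$, and those of $7n+5$ modulo $7$. This was proved by Atkin and Swinnerton-Dyer \cite{AS}. The rank fails modulo $11$, and the statistic that works for all three moduli is the crank of Andrews and Garvan \cite{AG, Garvan1}. The crank of a partition without ones is its largest part. The crank of a partition with $j>0$ ones is the number of parts exceeding $j$, less $j$.

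These theorems are statements about factors of polynomials. We let $N(m,n)$ and $M(m,n)$ count the partitions of $n$ with rank $m$ and with crank $m$, and for $n\ge2$ we set
\begin{align*}
\mathcal{R}_n(z)&=\sum_{m}N(m,n)z^m,&
\mathcal{C}_n(z)&=\sum_{m}M(m,n)z^m.
\end{align*}
Equal distribution modulo a prime $p$ is the same as divisibility by the cyclotomic polynomial $\Phi_p(z)$. For example,
\begin{align*}
\mathcal{R}_4(z)&=z^{-3}\Phi_5(z)\Phi_6(z),&
\mathcal{C}_4(z)&=z^{-4}\Phi_5(z)\Phi_{10}(z).
\end{align*}
By a theorem of Garvan \cite{Garvan2}, the extra factor $\Phi_{10}$ persists in every $\mathcal{C}_{5n+4}$. We will see that the extra factor $\Phi_6$ occurs in only finitely many $\mathcal{R}_n$.

The question of how these polynomials factor is older than the rank. Ramanujan recorded the generating function of the $\mathcal{C}_n(z)$ in his lost notebook and worked out factorizations of its first coefficients; see the account of Berndt, Chan, Chan, and Liaw \cite{BCCL}. More recently, Stanton's conjectures on the quotients by the known cyclotomic factors were studied in \cite{BGRT, BMR}. Boyer and Goh \cite{BG} and Folsom, Males, and Rolen \cite{FMR} proved equidistribution theorems for the zeros of rank and crank polynomials, and the latter authors found cyclotomic factors for several related statistics.

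In this article we take up the converse problem, which is to show that no other cyclotomic factors, and no other factors of small degree, can occur. For a single fixed root of unity, the values of $\mathcal{R}_n$ and $\mathcal{C}_n$ can be studied through the coefficients of a mock modular form \cite{BO} or a modular form. However, the degree of our polynomials grows with $n$, and so the factors to be excluded are not drawn from any fixed finite list. We write each generating function as the product of the partition generating function and an Appell function, and we transform the latter uniformly in $z$. One then sees that at a root of unity of order $c$ only the cusps with denominator $1$ and $c$ compete, and that they are tied precisely at $c=7$ for the rank and at $c=11$ for the crank. The next section contains the precise statements.

\section{Statement of Results}

We let $\zeta_c=e^{2\pi i/c}$ and $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$. We use $\|x\|$ for the distance from $x$ to the nearest integer. By an irreducible factor of a Laurent polynomial we mean a monic irreducible factor in $\mathbb{Q}[z]$ other than $z$.

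Our first theorem finds the cyclotomic factors. Its point is that $n_0$ does not depend on $c$.

\begin{theorem}\label{TheoremCyclotomic}
There is an effectively computable absolute constant $n_0$ such that the following hold for all $n\ge n_0$ and all $c\ge1$.
\begin{enumerate}
\item $\Phi_c$ divides $\mathcal{R}_n$ if and only if $c=5$ and $n\equiv4\pmod 5$, or $c=7$ and $n\equiv5\pmod7$.
\item $\Phi_c$ divides $\mathcal{C}_n$ if and only if $c\in\{5,10\}$ and $n\equiv4\pmod 5$, or $c=7$ and $n\equiv5\pmod7$, or $c=11$ and $n\equiv6\pmod{11}$.
\item Each of $\mathcal{R}_n(\zeta_c)$ and $\mathcal{C}_n(\zeta_c)$ is either zero or at least $e^{\sqrt n/5}$ in absolute value.
\end{enumerate}
\end{theorem}

The divisibilities in (1) and (2) are the known results of \cite{AS, Garvan1, AG, Garvan2}. There is also much earlier work for fixed $c$. Bringmann \cite{Bringmann} found asymptotic formulas for the rank at roots of unity of odd order, and Bringmann and Kane \cite{BK} used these to settle the eventual inequalities between rank classes for each odd modulus. For the crank, asymptotic formulas are due to Chan \cite{Chan} and Zapata Rol\'on \cite{Zapata}. Sun \cite{Sun} explained Dyson's conjectures by the cancellation of Kloosterman sums. The bounds on $n$ that come from such formulas depend on $c$. Estimates that are uniform for $z$ near $1$ appear in the work of Bringmann and Dousse \cite{BD} and Dousse and Mertens \cite{DM} on the individual numbers $M(m,n)$ and $N(m,n)$.

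Theorem \ref{TheoremCyclotomic} gives a converse to Dyson's conjectures for all moduli at once. It concerns individual values of $n$, rather than whole arithmetic progressions.

\begin{corollary}\label{CorollaryDyson}
With finitely many exceptions, the pairs of integers $M,n\ge2$ for which the rank modulo $M$ divides the partitions of $n$ into $M$ classes of equal size are those with $M\in\{5,7\}$ and $24n\equiv1\pmod M$. The same holds for the crank with $M\in\{5,7,11\}$.
\end{corollary}

Our second theorem deals with all remaining factors.

\begin{theorem}\label{TheoremDegree}
If $n\ge36$, then every zero of $\mathcal{R}_n$ and $\mathcal{C}_n$ satisfies $e^{-6/\sqrt n}<|z|<e^{6/\sqrt n}$. For all $n\ge2$, every irreducible factor of $\mathcal{R}_n$ or $\mathcal{C}_n$ that is not cyclotomic has degree greater than $\sqrt n/35$.
\end{theorem}

The second statement is deduced from the first by Dimitrov's solution of the Schinzel--Zassenhaus conjecture \cite{Dimitrov}. We know of no earlier lower bound for these degrees. Together the two theorems list all irreducible factors of degree at most $\sqrt n/35$, for $n\geq n_0$, and they have the following consequences.

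\begin{corollary}\label{CorollaryAlgebraic}
\begin{enumerate}
\item For each $d$ there are only finitely many pairs $(n,\alpha)$, with $\alpha$ algebraic of degree at most $d$, such that $\mathcal{R}_n(\alpha)=0$ or $\mathcal{C}_n(\alpha)=0$, other than those coming from the factors listed in Theorem \ref{TheoremCyclotomic}.
\item If $f_n$ is any non-cyclotomic irreducible factor of $\mathcal{R}_n$ or $\mathcal{C}_n$, then the zeros of $f_n$ become equidistributed around the unit circle as $n\to\infty$.
\end{enumerate}
\end{corollary}

Part (2) shows that equidistribution, of the kind studied in \cite{BG, FMR}, holds for each irreducible factor separately. There are two things that we do not do. We have not computed $n_0$. We also do not prove that $\mathcal{R}_n$ and $\mathcal{C}_n$ become irreducible once their cyclotomic factors are removed; Theorem \ref{TheoremDegree} only limits the number of remaining factors to $70\sqrt n$.

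In Section 3 we collect the generating functions and the known results that we need. In Section 4 we give the transformation formula for the Appell functions. In Section 5 we compare the cusps and obtain an asymptotic formula that is uniform in $c$. In Section 6 we determine when its main term can vanish and prove Theorem \ref{TheoremCyclotomic}. In Section 7 we prove Theorem \ref{TheoremDegree}.

\section{Appell Functions, Dedekind Sums, and Algebraic Integers}

We treat the two statistics together, with $\ell=3$ for the rank and $\ell=1$ for the crank. We let $P(q)=1/(q;q)_\infty$ and
\begin{align*}
A_\ell(z;q)&=(1-z)\sum_{j=-\infty}^\infty\frac{(-1)^jq^{j(\ell j+1)/2}}{1-zq^j},&
F_\ell(z;q)&=P(q)A_\ell(z;q)=\sum_{n=0}^\infty F_{\ell,n}(z)q^n.
\end{align*}
Up to normalization, $A_\ell$ is an Appell function of level $\ell$. By \cite{AS, Garvan1, AG}, for $n\ge2$ we have $F_{3,n}=\mathcal{R}_n$ and $F_{1,n}=\mathcal{C}_n$, and the coefficient of $z^m$ in $F_{\ell,n}(z)$ is
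\begin{align}\label{EqCoefficients}
\sum_{j=1}^\infty(-1)^{j-1}\left(p\left(n-\tfrac{j(\ell j-1)}{2}-j|m|\right)-p\left(n-\tfrac{j(\ell j+1)}{2}-j|m|\right)\right),
\end{align}
where $p(0)=1$ and $p$ vanishes at negative integers. In particular $F_{\ell,n}(z)=F_{\ell,n}(z^{-1})$, so that $F_{\ell,n}$ is real on the unit circle. When $|z|=1$, the terms of index $\pm j$ in the sum defining $A_\ell$ are at most $|q|^j/(1-|q|)$ in absolute value for $j\ge1$. Thus, uniformly in $z$,
\begin{align}\label{EqTrivial}
A_\ell(z;q)\ll(1-|q|)^{-2}.
\end{align}

For $k\ge1$ and $\gcd(h,k)=1$ we let $s(h,k)$ be the Dedekind sum and $\omega_{h,k}=e^{\pi is(h,k)}$. For $\RE t>0$ and $hh'\equiv-1\pmod k$, the transformation of the eta function \cite[Chapter 5]{Andrews} reads
\begin{align}\label{EqEta}
P\left(\zeta_k^he^{-t}\right)=\omega_{h,k}\sqrt{\frac{kt}{2\pi}}\exp\left(\frac{\pi^2}{6k^2t}-\frac{t}{24}\right)P\left(\zeta_k^{h'}e^{-4\pi^2/(k^2t)}\right).
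\end{align}
We use the following facts from \cite{RG}. With $\overline{h}$ an inverse of $h$ modulo $k$, we have $s(\overline h,k)=s(h,k)=-s(-h,k)$ and $s(1,k)=\frac{(k-1)(k-2)}{12k}$. If $p\ge5$ is prime, then the integer $12ps(h,p)$ is congruent to $h+\overline h$ modulo $p$, to $0$ modulo $3$, and to $p+1-2\Jac{h}{p}$ modulo $8$. Modulo $24$ it therefore takes two values, which differ by $12$, according to the value of $\Jac hp$. By the Chinese remainder theorem,
\begin{align}\label{EqOmega}
\omega_{h,p}=\gamma_p\Jac{h}{p}\zeta_p^{\overline{24}(h+\overline h)},
\end{align}
where $\gamma_p$ is a root of unity that does not depend on $h$.

Lastly we need two theorems on algebraic numbers. The first is due to Dimitrov \cite{Dimitrov} and the second is a special case of a theorem of Bilu \cite{Bilu}.

\begin{proposition}\label{PropDimitrov}
Suppose $f\in\mathbb{Z}[z]$ is monic, irreducible, of degree $d>1$, and not cyclotomic. Then $f$ has a zero of absolute value at least $2^{1/(4d)}$.
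\end{proposition}

\begin{proposition}\label{PropBilu}
Suppose $\alpha_1,\alpha_2,\dots$ are algebraic numbers whose degrees tend to infinity and whose absolute logarithmic heights tend to zero. Then the uniform probability measures on the conjugates of $\alpha_n$ converge weakly to the uniform probability measure on the unit circle.
\end{proposition}

\section{A Transformation Formula}

The method of this section is the contour integration that Watson \cite{Watson} used for the third order mock theta functions. We need only the residue term exactly, along with a bound for the Mordell integrals. For $k\ge1$ and $\gcd(h,k)=1$ we let
\begin{align*}
\epsilon_{h,k}(j)=(-1)^j\zeta_k^{hj(\ell j+1)/2}.
\end{align*}
Since $\ell$ is odd, increasing $j$ by $k$ multiplies this by $(-1)^{k+h(k+1)}$, which is $-1$ for either parity of $k$. The constant $\frac{7}{40}$ below is chosen to be near $\frac16$ and to have a large denominator.

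\begin{proposition}\label{PropTransformation}
Suppose $\delta>0$ and $z=e^{2\pi iu}$, where $u$ is real, $u\notin\mathbb{Z}$, and $\left|\|ku\|-\frac7{40}\right|\ge\delta$. If $\RE(1/t)\ge\delta$, then
\begin{align*}
A_\ell\left(z;\zeta_k^he^{-t}\right)=W+O\left(\frac{|t|}{(\RE t)^{3/2}}\exp\left(-\frac{399}{400}\cdot\frac{\pi^2}{6k^2}\RE\frac1t\right)\right),
\end{align*}
where the implied constant depends only on $k$ and $\delta$. Here $W=0$ when $\|ku\|>\frac7{40}$. When $\|ku\|<\frac7{40}$, there is a unique pair of an integer $0\le r<k$ and a real number $\theta$ with $z\zeta_k^{hr}=e^{i\theta}$ and $|\theta|=2\pi\|ku\|/k$, and
\begin{align*}
W=\frac{\pi(1-z)\epsilon_{h,k}(r)e^{-i\theta/2}\,e^{\ell\theta^2/(2t)}}{kt\sin\left(\frac{\pi}{k}\left(r-\frac{i\theta}{t}\right)\right)}.
\end{align*}
\end{proposition}

\begin{proof}
For $0\le r<k$ we write $z\zeta_k^{hr}=e^{i\theta_r}$, with $-\pi<\theta_r\le\pi$, and set
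\begin{align*}
\phi_r(x)=\frac{e^{-tx(\ell x+1)/2}}{1-e^{i\theta_r-tx}}=\frac{e^{-i\theta_r/2}e^{-\ell tx^2/2}}{2\sinh\left(\frac{tx-i\theta_r}{2}\right)}.
\end{align*}
Sorting the terms of $A_\ell$ modulo $k$ gives
\begin{align*}
A_\ell\left(z;\zeta_k^he^{-t}\right)=(1-z)\sum_{r=0}^{k-1}\epsilon_{h,k}(r)\sum_{m=-\infty}^\infty(-1)^m\phi_r(r+km).
\end{align*}
The inner sum is the sum of the residues of
\begin{align*}
g_r(x)=\frac{\pi\phi_r(x)}{k\sin(\pi(x-r)/k)}
\end{align*}
at the points of $r+k\mathbb{Z}$. We let $Y=\frac{7\pi}{20k}$ and integrate $g_r$ around the strip between the horizontal lines $\mathbb{R}\pm iY/t$. As $\RE t>0$, the Gaussian factor disposes of the two ends of the strip.

The other poles of $g_r$ are the points $i\theta/t$ with $\theta\equiv\theta_r\pmod{2\pi}$. As $r$ varies, these $\theta$ run once through $2\pi(u+\frac1k\mathbb{Z})$. Such a pole lies in the strip exactly when $|\theta|<Y$. Thus among all $r$ there is one such pole if $\|ku\|<\frac7{40}$, and none otherwise. This pole is not in $r+k\mathbb{Z}$, as that would force $\theta=0$, $r=0$, and so $z=1$. The residue of $\phi_r$ there is $t^{-1}e^{-i\theta/2}e^{\ell\theta^2/(2t)}$. Moving the residue of $g_r$ to the other side of the residue theorem yields $W$.

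It remains to bound the integrals along $x=s\pm iY/t$, for real $s$. There we have
\begin{align*}
\left|e^{-\ell tx^2/2}\right|&=\exp\left(-\frac{\ell s^2}{2}\RE t+\frac{\ell Y^2}{2}\RE\frac1t\right),&
\left|\sin\frac{\pi(x-r)}{k}\right|&\ge\sinh\frac{\pi|\IM x|}{k}\gg\exp\left(\frac{\pi Y}{k}\RE\frac1t\right).
\end{align*}
Also $tx-i\theta_r=ts+i(\pm Y-\theta_r)$, and by hypothesis $\pm Y-\theta_r$ is at distance at least $2\pi\delta/k$ from $2\pi\mathbb{Z}$. Thus $tx-i\theta_r$ is at distance at least $\frac{2\pi\delta\RE t}{k|t|}$ from $2\pi i\mathbb{Z}$, and the hyperbolic sine in $\phi_r$ is $\gg\RE t/|t|$ in absolute value. The integral over $s$ contributes $O((\RE t)^{-1/2})$. The proposition follows since $\ell\le3$ gives
\begin{equation*}
\frac{\ell Y^2}{2}-\frac{\pi Y}{k}\le\frac{\pi^2}{k^2}\left(\frac{147}{800}-\frac{7}{20}\right)=-\frac{399}{400}\cdot\frac{\pi^2}{6k^2}.\qedhere
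\end{equation*}
\end{proof}

\section{Contributions of the Cusps}

In this section $c\ge2$ and $z=\zeta_c$. We let
\begin{align*}
\lambda(v)=1-12v+12\ell v^2,
\end{align*}
so that for $|\theta|=2\pi v/k$ we have
\begin{align}\label{EqLambda}
\frac{\pi^2}{6k^2}+\frac{\ell\theta^2}{2}-\frac{\pi|\theta|}{k}=\frac{\pi^2}{6}\cdot\frac{\lambda(v)}{k^2}.
\end{align}
The growth of $F_\ell$ at the cusp $0$ will be measured by $\lambda(1/c)$, when $c\ge6$, and the growth at the cusps $h/c$ by $1/c^2$. These compare as follows,
\begin{align}\label{EqTie}
c^2\lambda(1/c)-1=\begin{cases}(c-5)(c-7)&\mbox{if }\ell=3,\\(c-1)(c-11)&\mbox{if }\ell=1.\end{cases}
\end{align}
Accordingly we let $c_3=7$, $c_1=11$, and
\begin{align*}
\kappa=\begin{cases}1/c^2&\mbox{if }c\le c_\ell,\\ \lambda(1/c)&\mbox{if }c\ge c_\ell.\end{cases}
\end{align*}
Since $\lambda$ decreases on $[0,\frac16]$, we have $\frac1{121}\le\kappa\le1$. By \eqref{EqTie} we also have $\kappa\ge1/c^2$, and $\kappa\ge\lambda(1/c)$ when $c\ge6$. Finally we set
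\begin{align}\label{EqK}
K_c(n)=\frac{1-\zeta_c}{4\sqrt c\,\sin(\pi/c)}\sum_{\substack{h\bmod c\\ \gcd(h,c)=1}}\frac{\omega_{h,c}\,\epsilon_{h,c}(r)}{\sin(\pi r/c)}\zeta_c^{-nh},
\end{align}
where in each term $0<r<c$ and $hr\equiv-1\pmod c$.

\begin{proposition}\label{PropAsymptotic}
Let $t_0=\pi\sqrt{\kappa/(6n)}$ and $E=\sqrt{2/n}\,\sin(\pi/c)\exp\left(\pi\sqrt{2\kappa n/3}\right)$. Then, as $n\to\infty$,
\begin{align*}
\frac{F_{\ell,n}(\zeta_c)}{E}=\begin{cases}
K_c(n)+O(n^{-1/10})&\mbox{if }c<c_\ell,\\
1+K_c(n)+O(n^{-1/10})&\mbox{if }c=c_\ell,\\
\left(1-e^{-4\pi^2/(ct_0)}\right)^{-1}\left(1+O(n^{-1/10})\right)&\mbox{if }c>c_\ell.
\end{cases}
\end{align*}
The implied constants are effective and do not depend on $c$.
\end{proposition}

\begin{proof}
All implied constants in this proof are absolute and effective. We let $\Lambda=\pi^2\kappa/6$, so that $nt_0=\Lambda/t_0=\sqrt{\Lambda n}$. We apply Cauchy's formula on the circle $|q|=e^{-t_0}$, with the Farey dissection of order $Q=\lfloor n^{1/4}\rfloor$. This gives
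\begin{align*}
F_{\ell,n}(z)=\sum_{h/k}\frac{\zeta_k^{-nh}}{2\pi}\int F_\ell\left(z;\zeta_k^he^{-t}\right)e^{nt}\,dy,
\end{align*}
where $t=t_0+iy$. On the arc at $h/k$, the range of $y$ contains $|y|\le\pi/(kQ)$ and is contained in $|y|\le2\pi/(kQ)$. Thus $n^{-1/2}\ll\RE t\le|t|\ll1$ and $k^2\ll\RE(1/t)\le1/t_0$. In particular, the last factor of \eqref{EqEta} is $1+O(e^{-4\pi^2\RE(1/t)/k^2})$.

We say a function on an arc has rate at most $\kappa'\ge0$ if it is bounded by $n^{O(1)}\exp\left(\frac{\pi^2\kappa'}{6}\RE\frac1t\right)$. Its contribution to the integral is then at most $n^{O(1)}\exp\left((1+\kappa'/\kappa)\sqrt{\Lambda n}\right)$. If $\kappa-\kappa'\gg1$, then this is smaller than $e^{2\sqrt{\Lambda n}}$ by a factor that is exponential in $\sqrt n$, and we call the function negligible. There are only $O(\sqrt n)$ arcs.

We first show that $F_\ell$ is negligible on all arcs, except the arc with $k=1$ when $c\ge c_\ell$ and the arcs with $k=c$ when $c\le c_\ell$. By \eqref{EqTrivial} and \eqref{EqEta}, the rate of $F_\ell$ is always at most $1/k^2$. If $c\ge15$, then $\kappa\ge\lambda(\frac1{15})\ge\frac{19}{75}>\frac14$, and this disposes of all $k\ge2$, uniformly in $c$.

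Now suppose $c\le14$. The arcs with $k\ge12$ are negligible since $\kappa\ge\frac1{121}$. This leaves finitely many pairs $(c,k)$, and for these it is enough to show that the rate is less than $\kappa$. If $c\mid k$, then $1/k^2<\kappa$ unless $k=c\le c_\ell$. If $c\nmid k$, then $v=\|k/c\|\ge1/c$ and $|v-\frac7{40}|\ge\frac1{560}$, so Proposition \ref{PropTransformation} applies. The product of $P$ with the error term has rate at most $\frac1{400}$. The term $W$ is present only if $v<\frac7{40}$, which requires $c\ge6$. On the interval $[\frac1c,\frac7{40}]$, the convex function $\lambda$ is at most $\max(\lambda(\frac1c),\frac1{400})$. So by \eqref{EqLambda}, the product $PW$ has rate at most $\max(\lambda(\frac1c),\frac1{400})/k^2$. By \eqref{EqTie}, this is less than $\kappa$ unless $k=1$ and $c\ge c_\ell$.

We next evaluate $F_\ell$ on the remaining arcs. If $k=1$ and $c\ge c_\ell$, then $1/c\le\frac17$, and Proposition \ref{PropTransformation} applies uniformly in $c$, with $r=0$ and $\theta=2\pi/c$. It gives
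\begin{align*}
W=\frac{2\pi\sin(\pi/c)\,e^{\ell\theta^2/(2t)}}{t\sinh(\pi\theta/t)}.
\end{align*}
We set
\begin{align*}
B(t)=\frac{\sin(\pi/c)}{1-e^{-4\pi^2/(ct)}}.
\end{align*}
Since $\RE(1/t)\gg1$, we have $B(t)\ll1$ on the arc, uniformly in $c$. By \eqref{EqEta} and \eqref{EqLambda}, up to a negligible function $F_\ell$ is
\begin{align}\label{EqMainOne}
\sqrt{8\pi}\,B(t)\,t^{-1/2}e^{\Lambda/t-t/24}.
\end{align}
If instead $k=c\le c_\ell$, then $\theta=0$ and $hr\equiv-1\pmod c$, and up to a negligible function $F_\ell$ is
\begin{align}\label{EqMainC}
\sqrt{\frac{\pi}{2c}}\cdot\frac{(1-\zeta_c)\,\omega_{h,c}\,\epsilon_{h,c}(r)}{\sin(\pi r/c)}\,t^{-1/2}e^{\Lambda/t-t/24}.
\end{align}

Lastly we integrate \eqref{EqMainOne} and \eqref{EqMainC}. We have
\begin{align*}
\RE\left(\frac{\Lambda}{t}+nt\right)=2\sqrt{\Lambda n}-\sqrt{\Lambda n}\,\frac{y^2}{t_0^2+y^2},
\end{align*}
so the range $|y|>t_0n^{-1/5}$ contributes $O(n^{-10}e^{2\sqrt{\Lambda n}})$. When $|y|\le t_0n^{-1/5}$ we have $t=t_0(1+O(n^{-1/5}))$ and
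\begin{align*}
\frac{\Lambda}{t}+nt=2\sqrt{\Lambda n}-\frac{\Lambda y^2}{t_0^3}+O(n^{-1/10}).
\end{align*}
In this range $B(t)=B(t_0)(1+O(n^{-1/5}))$, uniformly in $c$, because the derivative of $\log(1-e^{-w})$ with respect to $\log w$ is $w/(e^w-1)$, which is bounded for $|\arg w|\le\pi/4$. The Gaussian integral is
\begin{align*}
\frac{t_0^{-1/2}}{2\pi}\int_{-\infty}^\infty e^{-\Lambda y^2/t_0^3}\,dy=\frac{1}{2\sqrt{\pi n}}.
\end{align*}
Thus \eqref{EqMainOne} contributes $\sqrt{2/n}\,B(t_0)e^{2\sqrt{\Lambda n}}(1+O(n^{-1/10}))$, and the terms \eqref{EqMainC} together contribute $E(K_c(n)+O(n^{-1/10}))$. The discarded terms are absorbed by these errors for every $c$, since
\begin{align}\label{EqBLower}
B(t_0)\ge\frac{2}{c}\cdot\frac{ct_0}{4\pi^2}\gg n^{-1/2}.
\end{align}
When $c=c_\ell$, the number $e^{-4\pi^2/(ct_0)}$ is also absorbed.
\end{proof}

We note that $c\to\infty$ recovers $p(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$. The case $\ell=3$ and $c=2$ recovers the main term $(-1)^{n-1}e^{\pi\sqrt{n/6}}/(2\sqrt n)$ for the coefficients of Ramanujan's mock theta function $f(q)$.

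\section{Proof of Theorem \ref{TheoremCyclotomic}}

We must now decide when the main term can vanish for $c\le c_\ell$. The primes $5$, $7$, and $11$ are handled together, by an expansion like that in the proof of Stickelberger's congruence for Gauss sums.

\begin{proposition}\label{PropPrime}
Suppose $p\ge5$ is prime and $24n\not\equiv1\pmod p$. Then $K_p(n)$ is neither $0$ nor $-1$.
\end{proposition}

\begin{proof}
We write $\zeta=\zeta_p$. In \eqref{EqK} we have $\overline h\equiv-r\pmod p$,
\begin{align*}
\zeta^{hr(\ell r+1)/2}&=\zeta^{-\overline2(\ell r+1)},&&\mbox{and}&
\frac{(-1)^r}{\sin(\pi r/p)}&=\frac{2i\,\zeta^{\overline2r}}{\zeta^r-1}.
\end{align*}
With \eqref{EqOmega} we find that $K_p(n)=\gamma T/\sqrt p$, where $\gamma$ is a root of unity and
\begin{align*}
T=\sum_{h=1}^{p-1}\Jac hp\frac{\zeta^{ah+br}}{\zeta^r-1}.
\end{align*}
Here $b$ is an integer that does not depend on $h$, and $a\equiv\overline{24}-n\not\equiv0\pmod p$. We let $\nu$ be a $p$-adic valuation on $\overline{\mathbb{Q}}$ with $\nu(\zeta-1)=1$, so that $\nu(\sqrt p)=\frac{p-1}{2}$. It is enough to show that $\nu(T)=\frac{p-5}{2}$.

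The number $(\zeta-1)T$ is in $\mathbb{Z}[\zeta]$, and we compute its image in the quotient by $(\zeta-1)^{p-2}$. This quotient is isomorphic to $\mathbb{F}_p[x]/(x^{p-2})$, with $\zeta$ corresponding to the truncation of $e^x$. We let $G(x)=(e^x-1)/x$, whose coefficients are $p$-integral in the range we need. Then
\begin{align*}
1+\zeta+\dots+\zeta^{r-1}=\frac{rG(rx)}{G(x)}.
\end{align*}
We write $e^{bx}/G(x)=\sum_j\beta_jx^j$, where $\beta_0=1$. Using $r=-h^{-1}$ and $\Jac hp=h^{(p-1)/2}$ in $\mathbb{F}_p$, we obtain
\begin{align*}
(\zeta-1)T=G(x)\sum_{h=1}^{p-1}\Jac hp\frac{e^{ahx}e^{brx}}{rG(rx)}
=-G(x)\sum_{i+j\le p-3}\frac{(-1)^ja^i\beta_j}{i!}\,x^{i+j}\sum_{h=1}^{p-1}h^{\frac{p+1}{2}+i-j}.
\end{align*}
The innermost sum is zero unless $p-1$ divides the exponent. When $i+j\le\frac{p-3}{2}$, the exponent lies between $2$ and $p-1$, and it equals $p-1$ only for $i=\frac{p-3}{2}$ and $j=0$. Since $a\ne0$, the lowest power of $x$ that occurs is $x^{(p-3)/2}$. Thus $\nu((\zeta-1)T)=\frac{p-3}{2}$.
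\end{proof}

\begin{proposition}\label{PropComposite}
If $c\in\{2,3,4,6\}$, then $K_c(n)\neq0$ for all $n$. If $\ell=1$, then also $K_8(n)\ne0$ and $K_9(n)\ne0$ for all $n$, and $K_{10}(n)=0$ only when $n\equiv4\pmod5$.
\end{proposition}

\begin{proof}
When $c=2$ there is a single non-zero term in \eqref{EqK}, so we suppose $c>2$. We index the terms by $r$, and write $h=-\overline r$ and $r\overline r=1+cw$. Then
\begin{align*}
\omega_{h,c}&=e^{-\pi is(r,c)},&
\epsilon_{h,c}(r)&=(-1)^{r+w(r+1)}e^{-\pi i(\ell r+1)/c},&
1-\zeta_c&=-2i\sin(\pi/c)e^{\pi i/c}.
\end{align*}
The term of $\sqrt c\,K_c(n)$ belonging to $r$ is therefore $e^{\pi i\psi_r}/(2i\sin(\pi r/c))$, where
\begin{align*}
\psi_r=r+w(r+1)-s(r,c)+\frac{2n\overline r-\ell r}{c}.
\end{align*}
Replacing $r$ and $\overline r$ by $c-r$ and $c-\overline r$ replaces $w$ by $w'=c-r-\overline r+w$, and gives
\begin{align*}
\psi_r+\psi_{c-r}\equiv1+c+w(r+1)+w'(c-r+1)\pmod 2.
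\end{align*}
This is odd. Indeed, if $c$ is even then $r$ is odd and both products are even. If $c$ is odd, then by symmetry we may suppose $r$ is odd, and then $\overline r\equiv1+w\pmod2$ shows that $w'$ is odd. Thus the terms belonging to $r$ and $c-r$ are complex conjugates, and
\begin{align*}
\sqrt c\,K_c(n)=\sum_{\substack{0<r<c/2\\ \gcd(r,c)=1}}\frac{\sin(\pi\psi_r)}{\sin(\pi r/c)}.
\end{align*}

For $c=3$, $4$, and $6$ only $r=1$ occurs. Here $c\,s(1,c)$ is $\frac16$, $\frac12$, and $\frac53$ respectively, so $\psi_1$ is not an integer and $K_c(n)\ne0$. For the other cases we have $\ell=1$, and the values that we need are in Table \ref{TablePsi}.

\begin{table}[ht]
\caption{}\label{TablePsi}
$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc|ccc|cc}
(c,r)&(8,1)&(8,3)&(9,1)&(9,2)&(9,4)&(10,1)&(10,3)\\
\hline
s(r,c)&\frac7{16}&\frac1{16}&\frac{14}{27}&\frac4{27}&-\frac4{27}&\frac35&0\\
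\psi_r\bmod2&\frac{7+4n}{16}&\frac{9+12n}{16}&\frac{10+6n}{27}&\frac{17+30n}{27}&\frac{19+42n}{27}&\frac{3+2n}{10}&\frac{7+14n}{10}
\end{array}$
\end{table}

If $K_8(n)=0$, then $|\sin(a\pi/16)|=(\sqrt2-1)|\sin(b\pi/16)|$ for some odd $a$ and $b$. To two decimal places, the left side is one of $0.20$, $0.56$, $0.83$, $0.98$, and the right side is one of $0.08$, $0.23$, $0.34$, $0.41$. So this cannot happen.

For $n=0,1,\dots,8$, the values of $3K_9(n)$ to two decimal places are
\begin{align*}
4.93,\quad2.41,\quad1.75,\quad-1.45,\quad-2.25,\quad-1.05,\quad-3.48,\quad-0.16,\quad-0.70.
\end{align*}

Lastly $K_{10}(n+5)=-K_{10}(n)$, and for $n=0,1,\dots,4$ the values of $\sqrt{10}\,K_{10}(n)$ are
\begin{equation*}
\frac{5+\sqrt5}{2},\quad\frac{5+\sqrt5}{2},\quad\frac{5-\sqrt5}{2},\quad\frac{5-\sqrt5}{2},\quad0.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremCyclotomic}]
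The listed factors of prime order occur by the theorems of Atkin and Swinnerton-Dyer \cite{AS} and of Andrews and Garvan \cite{AG, Garvan1} recalled in the introduction. Garvan's theorem \cite{Garvan2} states that among the partitions of $5n+4$ whose crank has a given parity, the cranks are equally distributed over the five classes modulo $10$ of that parity. This gives the factor $\Phi_{10}$.

Since $F_{\ell,n}$ has integer coefficients, it is divisible by $\Phi_c$ exactly when $F_{\ell,n}(\zeta_c)=0$. So it remains to show that $|F_{\ell,n}(\zeta_c)|\ge e^{\sqrt n/5}$ for all pairs $(c,n)$ that are not listed, once $n$ exceeds an effective absolute constant. For $c=1$ the value is $p(n)$ and this is clear.

If $c>c_\ell$, then Proposition \ref{PropAsymptotic} and \eqref{EqBLower} give
\begin{align}\label{EqLower}
|F_{\ell,n}(\zeta_c)|\gg n^{-1}\exp\left(\pi\sqrt{2\kappa n/3}\right)
\end{align}
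for large $n$, uniformly in $c$. Suppose $2\le c\le c_\ell$ and $(c,n)$ is not listed. For $p=5$, $7$, and $11$, the listed class of $n$ is the solution of $24n\equiv1\pmod p$. So by Propositions \ref{PropPrime} and \ref{PropComposite}, we have $K_c(n)\ne0$ if $c<c_\ell$, and $1+K_c(n)\neq0$ if $c=c_\ell$. As $K_c(n)$ depends only on $n$ modulo $c$, these are finitely many non-zero numbers, and Proposition \ref{PropAsymptotic} again gives \eqref{EqLower}. The theorem follows since $\pi\sqrt{2\kappa/3}\ge\frac{\pi}{11}\sqrt{2/3}>\frac15$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorollaryDyson}]
The $M$ classes have equal size exactly when $\Phi_c$ divides $F_{\ell,n}$ for every divisor $c>1$ of $M$. If $n\ge n_0$, then taking $c=M$ shows that $(M,n)$ is listed in Theorem \ref{TheoremCyclotomic}, and taking $c=2$ excludes $M=10$. If $n<n_0$, then $M$ divides $p(n)$, which leaves finitely many pairs.
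\end{proof}

\section{Proof of Theorem \ref{TheoremDegree}}

The idea is that the outer coefficients of $F_{\ell,n}$ agree with those of an infinite product that has no zeros in the unit disc. We let $n\ge36$, $D=n-\frac{\ell-1}{2}$, and $f(z)=z^DF_{\ell,n}(z)$. When $|m|\ge n/2$, only the term $j=1$ of \eqref{EqCoefficients} can be non-zero, and it equals $p(D-|m|)-p(D-|m|-1)$. Thus $f$ is a monic reciprocal polynomial of degree $2D$, and its coefficient of $z^i$ is $p(i)-p(i-1)$ for all $i\le L$, where $L=\frac n2-1$. These are the coefficients of $1/(z^2;z)_\infty$, and they lie between $0$ and $p(i)$. The coefficients of $f$ are non-negative and sum to $p(n)$. Therefore, for $|z|<1$,
\begin{align}\label{EqCompare}
\left|f(z)-\frac{1}{(z^2;z)_\infty}\right|\le p(n)|z|^L+\sum_{i>L}p(i)|z|^i.
\end{align}

For $s>0$, comparing sums with integrals gives
\begin{align*}
P(e^{-s})&\le e^{\pi^2/(6s)},&
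\prod_{j=1}^\infty(1+e^{-js})&\le e^{\pi^2/(12s)}.
\end{align*}
The first bound, with $s=\pi/\sqrt{6n}$, gives $p(n)\le e^{\pi\sqrt{2n/3}}$. We now suppose $|z|\le e^{-6/\sqrt n}$. Then
\begin{align*}
p(n)|z|^L&\le\exp\left(\left(\pi\sqrt{2/3}-3\right)\sqrt n+\frac{6}{\sqrt n}\right),\\
\sum_{i>L}p(i)|z|^i&\le e^{-4L/\sqrt n}P\left(e^{-2/\sqrt n}\right)\le\exp\left(\left(\frac{\pi^2}{12}-2\right)\sqrt n+\frac4{\sqrt n}\right).
\end{align*}
Each of these is at most $e^{1-0.43\sqrt n}$. On the other hand,
\begin{align*}
\frac{1}{|(z^2;z)_\infty|}\ge e^{-\pi^2\sqrt n/72}\ge e^{-0.138\sqrt n}.
\end{align*}
Since $0.292\sqrt n>1+\log2$ for $n\ge36$, we conclude from \eqref{EqCompare} that $f(z)\ne0$. As $f$ is reciprocal, it also has no zeros with $|z|\ge e^{6/\sqrt n}$. This proves the first statement.

The second statement is empty for $n<36$, so we again suppose $n\ge36$. Let $g$ be a non-cyclotomic irreducible factor of $f$, of degree $d$. Then $g$ has integer coefficients and $g(0)=\pm1$, and so $d>1$. Proposition \ref{PropDimitrov} gives $2^{1/(4d)}<e^{6/\sqrt n}$, that is,
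\begin{align*}
d>\frac{\log2}{24}\sqrt n>\frac{\sqrt n}{35}.
\end{align*}
This proves Theorem \ref{TheoremDegree}.

\begin{proof}[Proof of Corollary \ref{CorollaryAlgebraic}]
If $n\ge\max(n_0,1225d^2)$, then by Theorem \ref{TheoremDegree} a zero of degree at most $d$ is a root of unity, and Theorem \ref{TheoremCyclotomic} applies. The smaller $n$ give finitely many pairs, which proves (1). For (2), a zero of $f_n$ is an algebraic integer of degree greater than $\sqrt n/35$, and all of its conjugates are less than $e^{6/\sqrt n}$ in absolute value. Its height is then less than $6/\sqrt n$, and Proposition \ref{PropBilu} applies.
\end{proof}

\end{document}
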